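\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\size}[1]{\lvert #1 \rvert}
\numberwithin{equation}{section}

\begin{document}
\title{Diophantine approximation on conics by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Dorney proved that Diophantine approximation on a conic with a rational point reduces, up to an integer factor $m$, to approximation on one of the conics $xz = ny^2$. His proof attaches a quaternion ring to the conic and classifies its invariant lattices on Bruhat--Tits trees. We give a short, self-contained proof using only linear substitutions and congruences. Among the integer substitutions that carry the given form to a suitable multiple of $xz - ny^2$, one of least absolute determinant matches up the primitive zeros of the two forms, and the theorem follows by direct computation. The argument also sharpens the divisibility $nm^2 \mid \Delta$ in the theorem to $nm^3 \mid \Delta$, where $\Delta$ is the discriminant.
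\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a nondegenerate quadratic form in three variables with integer coefficients, not necessarily coprime, and let
\[
  \langle P, Q\rangle_\Phi = \tfrac12\bigl(\Phi(P+Q) - \Phi(P) - \Phi(Q)\bigr)
\]
be its bilinear form. If $G$ is the matrix of this bilinear form, the \emph{discriminant} of $\Phi$ is the integer $\Delta_\Phi = 4\det G$. We choose the sign of $\Phi$ so that $\Delta_\Phi > 0$. Assume that the conic $\cC \subset \PP^2$ with equation $\Phi = 0$ has a rational point. We write $[P]$ for the projective point of a nonzero vector $P$, and $\cC(\ZZ)$ for the set of primitive vectors $P \in \ZZ^3$ with $\Phi(P) = 0$. Each rational point of $\cC$ has exactly two representatives $\pm P$ in $\cC(\ZZ)$.

\begin{qn}\label{qn}
How does the approximation of real points of $\cC$ by rational ones depend on $\Phi$?
\end{qn}

The measures of approximation we use are those of O'Dorney \cite{OD}.

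\begin{defn}\label{def:approx}
For $\Sigma \in \RR^3$ with $\Phi(\Sigma) < 0$ and $P \in \ZZ^3$, put
\[
  q_\Phi(\Sigma, P) = \frac{\sqrt{\Delta_\Phi \size{\Phi(\Sigma)}}}{\size{\langle \Sigma, P\rangle_\Phi}} \in (0,\infty].
\]
\begin{enumerate}[(a)]
  \item Given distinct $[\Xi], [\Xi'] \in \cC(\RR)$, let $[\Sigma]$ be the point where their tangents meet. The \emph{approximability} of the pair is
  \[
    \mu([\Xi],[\Xi']) = \sup_{P \in \cC(\ZZ)} q_\Phi(\Sigma, P).
  \]
  \item Given an irrational point $[\Xi] \in \cC(\RR)$, let $[\Sigma]$ be any other point of its tangent. The \emph{approximability} of $[\Xi]$ is
  \[
    \lambda([\Xi]) = \limsup_{P \in \cC(\ZZ),\ [P] \to [\Xi]} q_\Phi(\Sigma, P).
  \]
\end{enumerate}
The finite values of $\mu$ and $\lambda$ form the \emph{Markoff} and \emph{Lagrange spectra} of the conic.
\end{defn}

Our computation of $\lambda([\Xi])$ will hold for every choice of $\Sigma$, so it will also show that this choice does not matter.

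\subsection{Previous work}

For a positive integer $n$ and distinct irrational numbers $\xi, \xi'$, set
\begin{equation}\label{eq:n}
  \lambda_n(\xi) = \limsup_{s/t \to \xi} \frac{\gcd(t,n)}{\size{t}\,\size{s - \xi t}},
  \qquad
  \mu_n(\xi,\xi') = \sup_{(s,t) \neq (0,0)} \frac{\gcd(t,n)\,\size{\xi - \xi'}}{\size{s - \xi t}\,\size{s - \xi' t}}.
\end{equation}
Here $s$ and $t$ are integers, $\gcd(0,n) = n$, and the upper limit means the limit as $\varepsilon \to 0$ of the supremum over $\size{s/t - \xi} < \varepsilon$. It makes no difference whether we require $s$ and $t$ to be coprime: multiplying both by an integer $k \geq 1$ multiplies each denominator by $k^2$ and each numerator by at most $k$.

The functions $\lambda_1$ and $\mu_1$ give the classical Lagrange and Markoff spectra \cite{CF}. The values of $\mu_n$ were investigated by A.~Schmidt \cite{Sch} and Vulakh \cite{Vul}, and general properties of both $n$-spectra were established by Dong, Dupont, O'Dorney, and Waitkus \cite{DDOW}. Among particular conics, the unit circle, treated by Cha and Kim \cite{CK}, leads to $n = 2$. The conic $X^2 + XY + Y^2 = Z^2$, treated by Cha, Chapman, Gelb, and Weiss \cite{CCGW}, leads to $n = 3$.

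Question \ref{qn} was answered by O'Dorney \cite{OD}, who showed that on every conic the two approximabilities are $m\lambda_n$ and $m\mu_n$ for some integers $m, n$ with $nm^2 \mid \Delta_\Phi$. His is the only earlier proof that we know. It attaches a quaternion ring to $\Phi$ by the Gross--Lucianovic correspondence and uses a Clifford algebra to identify $\cC$ with the projective line of the ring's two-dimensional representation. Approximability is then expressed as a maximum over the invariant lattices. At each prime these lattices are shown, by induction, to form a neighborhood of a path in the Bruhat--Tits tree (see also Arenas-Carmona \cite{AC} for this structure), and the local descriptions are assembled into a global basis.

\subsection{Main result}

We prove the main theorem of \cite{OD}, with $nm^3$ in place of $nm^2$.

\begin{thm}\label{thm:main}
There are positive integers $m, n$ with $nm^3 \mid \Delta_\Phi$, and an isomorphism $\PP^1 \cong \cC$ over $\QQ$, with the following property. Whenever $[\Xi], [\Xi'] \in \cC(\RR)$ are distinct irrational points, with parameters $\xi, \xi'$,
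\begin{align*}
  \lambda([\Xi]) &= m \max_{d \mid n} \lambda_1(d\xi) = m\,\lambda_n(\xi), \\
  \mu([\Xi],[\Xi']) &= m \max_{d \mid n} \mu_1(d\xi, d\xi') = m\,\mu_n(\xi,\xi').
\end{align*}
\end{thm}

The idea is that Definition \ref{def:approx} involves only those integer vectors that are zeros of $\Phi$. So it suffices to find a linear map that matches the primitive zeros of $\Phi$ with those of
\[
  \Phi_n(x,y,z) = xz - ny^2,
\]
and this map need not be invertible over $\ZZ$. We find it by minimizing a determinant. This step, Lemma \ref{lem:descent}, replaces all the structure theory described above. It has two short cases and needs no separate treatment of the prime $2$, of imprimitive forms, or of $m > 1$.

Several ingredients are borrowed, although we prove everything we use. The choice of $\Phi_n$ as a model, and the formulas for it in Lemma \ref{lem:model}, are from \cite{OD}. So is Lemma \ref{lem:max}, for which we give the proof in \cite[Proposition 3.1]{DDOW}. The standard form in Lemma \ref{lem:exist} is classical and is used in \cite[Section 3]{OD} and \cite[Section 3]{Duke}. Lowering a determinant by dividing a vector by a prime is the familiar minimization step in algorithms for solving conics, as in Simon \cite{Sim05}; for integral parametrizations of conics with controlled invariants, see also \cite{CR, Sim06}. What we add is a minimization in which $n$ is allowed to vary, and which therefore removes every common factor.

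\section{Approximability on the special conics}

Let $\cC_n$ be the conic $\Phi_n = 0$. Its discriminant is $n$, and it is parametrized over $\QQ$ by
\[
  \rho(s,t) = (ns^2,\, st,\, t^2).
\]

\begin{lem}\label{lem:model}
Let $\xi \neq \xi'$ be irrational, and put $\Xi = \rho(\xi,1)$ and $\Xi' = \rho(\xi',1)$. On $\cC_n$ we have $\mu([\Xi],[\Xi']) = \mu_n(\xi,\xi')$ and, for every choice of $\Sigma$, $\lambda([\Xi]) = \lambda_n(\xi)$.
\end{lem}

\begin{proof}
For coprime $s, t$ we have $\gcd(ns^2, st, t^2) = \gcd(ns^2, t) = \gcd(t,n)$. Hence $\cC_n(\ZZ)$ consists of the vectors $P = \pm\rho(s,t)/\gcd(t,n)$ with $s,t$ coprime. For real $\eta \neq \xi$, put $\Sigma_\eta = (2n\xi\eta,\, \xi + \eta,\, 2)$, and put $\Sigma_\infty = (2n\xi, 1, 0)$. Then
\begin{align*}
  \Phi_n(\Sigma_\eta) &= -n(\xi - \eta)^2, &
  \langle \Sigma_\eta, \rho(s,t)\rangle_{\Phi_n} &= n(s - \xi t)(s - \eta t), \\
  \Phi_n(\Sigma_\infty) &= -n, &
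  \langle \Sigma_\infty, \rho(s,t)\rangle_{\Phi_n} &= -nt(s - \xi t).
\end{align*}
Thus $[\Sigma_\eta]$ is the intersection of the tangents at the parameters $\xi$ and $\eta$. These points, including $[\Sigma_\infty]$, are all the points of the tangent at $[\Xi]$ other than $[\Xi]$ itself. The same formulas give
\[
  q_{\Phi_n}(\Sigma_\eta, P) = \frac{\gcd(t,n)\,\size{\xi - \eta}}{\size{s - \xi t}\,\size{s - \eta t}},
  \qquad
  q_{\Phi_n}(\Sigma_\infty, P) = \frac{\gcd(t,n)}{\size{t}\,\size{s - \xi t}}.
\]
The first expression, with $\eta = \xi'$, has supremum $\mu_n(\xi,\xi')$. As $s/t \to \xi$, the second has upper limit $\lambda_n(\xi)$. So does the first, for any $\eta$, because their ratio $\size{\xi - \eta}/\size{s/t - \eta}$ tends to $1$.
\end{proof}

\begin{lem}\label{lem:max}
We have $\lambda_n(\xi) = \max_{d \mid n} \lambda_1(d\xi)$ and $\mu_n(\xi,\xi') = \max_{d \mid n} \mu_1(d\xi, d\xi')$.
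\end{lem}

\begin{proof}
In \eqref{eq:n}, allow all integer pairs, and regard $\gcd(t,n)$ as the largest $d$ that divides both $n$ and $t$. The finite maximum over $d \mid n$ may be taken after the supremum or upper limit. For fixed $d$, the relevant pairs are $(s,t) = (s,du)$ with $s, u \in \ZZ$, and their terms are
\[
  \frac{1}{\size{u}\,\size{s - d\xi u}}
  \qquad\text{and}\qquad
  \frac{\size{d\xi - d\xi'}}{\size{s - d\xi u}\,\size{s - d\xi' u}}.
\]
Since $s/t \to \xi$ means $s/u \to d\xi$, these yield $\lambda_1(d\xi)$ and $\mu_1(d\xi,d\xi')$.
\end{proof}

\section{Standard forms and frames}

We now compare a general $\Phi$ with the forms $\Phi_n$.

\begin{defn}
Let $m, n$ be positive integers. A \emph{frame of type $(m,n)$} for $\Phi$ is a nonsingular integer matrix $M = (U,V,W)$, with columns $U, V, W \in \ZZ^3$, such that
\begin{equation}\label{eq:frame}
  \Phi(xU + yV + zW) = m\delta\,(xz - ny^2), \qquad\text{where } \delta = \size{\det M}.
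\end{equation}
We call $\delta$ the \emph{index} of the frame.
\end{defn}

\begin{lem}\label{lem:exist}
The form $\Phi$ has a frame.
\end{lem}

\begin{proof}
Take $e_1 \in \cC(\ZZ)$. It is a primitive vector in the rational plane $e_1^\perp$, so we can extend it to a basis $e_1, e_2$ of $e_1^\perp \cap \ZZ^3$, and then to a basis $e_1, e_2, e_3$ of $\ZZ^3$. In this basis $\Phi$ has no $X^2$ or $XY$ term:
\[
  \Phi(Xe_1 + Ye_2 + Ze_3) = DXZ - CY^2 - BYZ - AZ^2, \qquad A, B, C, D \in \ZZ.
\]
Since $CD^2 = \Delta_\Phi > 0$, we have $C > 0$ and $D \neq 0$. The substitution
\[
  (X,Y,Z) = (x + By + Az,\ Dy,\ Dz)
\]
has determinant $D^2$ and turns the form into $D^2(xz - Cy^2)$. It therefore gives a frame of type $(1,C)$.
\end{proof}

\section{Minimal frames}

Call a frame \emph{minimal} if its index is least among all frames for $\Phi$, of all types.

\begin{lem}\label{lem:descent}
A minimal frame $M$ of type $(m,n)$ maps $\cC_n(\ZZ)$ bijectively onto $\cC(\ZZ)$.
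\end{lem}

\begin{proof}
By \eqref{eq:frame}, $M$ gives a bijection between the rational points of $\cC_n$ and those of $\cC$. So we need only show that it sends primitive zeros of $\Phi_n$ to primitive vectors. Suppose instead that, for some $(a,b,c) \in \cC_n(\ZZ)$ and some prime $p$,
\begin{equation}\label{eq:bad}
  aU + bV + cW \equiv 0 \pmod p.
\end{equation}
We construct a frame of index $\delta/p$, contradicting minimality.

\smallskip
\emph{Case 1: $p$ divides both $a$ and $c$.} Then $p \nmid b$. Hence $ac = nb^2$ gives $p^2 \mid n$, and \eqref{eq:bad} gives $V/p \in \ZZ^3$. Since
\[
  \Phi\Bigl(xU + y\frac{V}{p} + zW\Bigr) = pm \cdot \frac{\delta}{p}\Bigl(xz - \frac{n}{p^2}\,y^2\Bigr),
\]
the matrix $(U, V/p, W)$ is a frame of type $(pm, n/p^2)$ and index $\delta/p$.

\smallskip
\emph{Case 2: $p$ does not divide both $a$ and $c$.} As \eqref{eq:frame} is symmetric in $U$ and $W$, we may assume $p \nmid c$. Choose $k \in \ZZ$ with $b \equiv kc \pmod p$. Then $ac = nb^2$ gives $(a,b,c) \equiv c\,(nk^2, k, 1) \pmod p$. Put
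\[
  V' = 2nkU + V, \qquad W' = nk^2U + kV + W,
\]
so that $W'/p \in \ZZ^3$ by \eqref{eq:bad}. This change of columns preserves the determinant. It also preserves \eqref{eq:frame}, because
\[
  (x + 2nky + nk^2z)\,z - n(y + kz)^2 = xz - ny^2.
\]
Therefore
\[
  \Phi\Bigl(xU + yV' + z\frac{W'}{p}\Bigr) = m \cdot \frac{\delta}{p}\,(xz - pny^2),
\]
and $(U, V', W'/p)$ is a frame of type $(m, pn)$ and index $\delta/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:exist} there is a minimal frame $M$, say of type $(m,n)$ and index $\delta$. Taking discriminants in \eqref{eq:frame} gives $\delta^2\Delta_\Phi = (m\delta)^3 n$, that is,
\begin{equation}\label{eq:disc}
  \Delta_\Phi = nm^3\delta.
\end{equation}
In particular $nm^3 \mid \Delta_\Phi$. From \eqref{eq:frame} and \eqref{eq:disc} we get
\[
  q_\Phi(M\Sigma, MP)
  = \frac{\sqrt{nm^3\delta \cdot m\delta\,\size{\Phi_n(\Sigma)}}}{m\delta\,\size{\langle \Sigma, P\rangle_{\Phi_n}}}
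  = m\, q_{\Phi_n}(\Sigma, P).
\]
The projective transformation $M$ is defined over $\QQ$ and carries $\cC_n$ to $\cC$ and tangents to tangents. By Lemma \ref{lem:descent}, $MP$ runs over $\cC(\ZZ)$ as $P$ runs over $\cC_n(\ZZ)$. Hence $M$ multiplies every approximability by $m$. Parametrize $\cC$ by $[s:t] \mapsto [M\rho(s,t)]$. Lemmas \ref{lem:model} and \ref{lem:max} now give the stated formulas.
\end{proof}

The proof also describes $m$ and $n$ without reference to any choices.

\begin{cor}\label{cor:span}
Let $L \subseteq \ZZ^3$ be the lattice generated by the integer zeros of $\Phi$. Let $\delta$ be its index, and let $h$ be the greatest common divisor of the values of $\Phi$ on $L$. Then Theorem \ref{thm:main} holds with
\[
  m = \frac{h}{\delta}, \qquad n = \frac{\delta^2\Delta_\Phi}{h^3}.
\]
\end{cor}

\begin{proof}
The vectors $(1,0,0)$, $(0,0,1)$, $(n,1,1)$ lie in $\cC_n(\ZZ)$ and generate $\ZZ^3$. By Lemma \ref{lem:descent}, a minimal frame $M$ of type $(m,n)$ therefore satisfies $M\ZZ^3 = L$, and its index is $\delta$. Since $\Phi_n$ takes the value $1$, equation \eqref{eq:frame} gives $h = m\delta$. Now apply \eqref{eq:disc}.
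\end{proof}

\section{Unanswered questions}

\begin{enumerate}
  \item O'Dorney \cite[Section 6]{OD} asks for a formula expressing $m$ and $n$ through the coefficients of a standard form. Corollary \ref{cor:span} reduces this to finding generators of $L$, and the descent computes them. Is there a closed expression?
  \item Our argument uses primitive representatives of points and division by prime elements. What replaces Lemma \ref{lem:descent} over a number field with nontrivial class group?
\end{enumerate}

\appendix
\section{Examples}

The proof of Lemma \ref{lem:descent} is an algorithm. Starting from any frame, apply Case 1 or Case 2 as long as \eqref{eq:bad} has a solution for some prime $p$, which must divide the index. The final frame satisfies the conclusion of the lemma, and this is all that the proof of Theorem \ref{thm:main} uses.

For the unit circle $\Phi = Z^2 - X^2 - Y^2$, Euclid's formula for Pythagorean triples corresponds to the frame $(X,Y,Z) = (x - z,\, 2y,\, x + z)$, of type $(1,1)$ and index $4$. It sends $(1,1,1)$ to $(0,2,2)$. Case 2, with $p = 2$ and $k = 1$, produces the frame
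\[
  (X,Y,Z) = (x + 2y,\ 2y + z,\ x + 2y + z),
\]
of type $(1,2)$ and index $2$. Its kernel modulo $2$ is spanned by $(0,1,0)$, and $4 \nmid n$, so the descent stops. Thus $(m,n) = (1,2)$.

For $\Phi = DXZ - Y^2$ with $D > 0$, write $D = e^2f$ with $e > 0$ and $f$ squarefree. Then $(X,Y,Z) = (x,\, efy,\, z)$ is a frame of type $(e,f)$ and index $ef$. Its kernel modulo any prime $p \mid ef$ is spanned by $(0,1,0)$, and $p^2 \nmid f$, so $(m,n) = (e,f)$. For $D = p$ and $D = p^2$ this agrees with \cite[Table 1]{OD}.

\begin{thebibliography}{99}

\bibitem{AC}
L.~Arenas-Carmona, \emph{Eichler orders, trees and representation fields}, Int. J. Number Theory \textbf{9} (2013); arXiv:1111.1473.

\bibitem{CCGW}
B.~Cha, H.~Chapman, B.~Gelb, and C.~Weiss, \emph{Lagrange spectrum of a circle over the Eisensteinian field}, Monatsh. Math. \textbf{197} (2022); arXiv:2003.13188.

\bibitem{CK}
B.~Cha and D.~H. Kim, \emph{Intrinsic Diophantine approximation on the unit circle and its Lagrange spectrum}, Ann. Inst. Fourier \textbf{73} (2023); arXiv:1903.02882.

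\bibitem{CR}
J.~E. Cremona and D.~Rusin, \emph{Efficient solution of rational conics}, Math. Comp. \textbf{72} (2003), 1417--1441.

\bibitem{CF}
T.~W. Cusick and M.~E. Flahive, \emph{The Markoff and Lagrange spectra}, Mathematical Surveys and Monographs, vol.~30, American Mathematical Society, 1989.

\bibitem{DDOW}
B.~Dong, S.~Dupont, E.~M. O'Dorney, and W.~T. Waitkus, \emph{Raney transducers and the lowest point of the $p$-Lagrange spectrum}, arXiv:2409.15480.

\bibitem{Duke}
W.~Duke, \emph{On the analytic theory of isotropic ternary quadratic forms II}, arXiv:2407.05476.

\bibitem{OD}
E.~M. O'Dorney, \emph{Diophantine approximation on conics}, Proc. Amer. Math. Soc. \textbf{151} (2023); arXiv:2205.12829.

\bibitem{Sch}
A.~L. Schmidt, \emph{Minimum of quadratic forms with respect to Fuchsian groups. I, II}, J. Reine Angew. Math. \textbf{286/287} (1976), 341--368, and \textbf{292} (1977), 109--114.

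\bibitem{Sim05}
D.~Simon, \emph{Solving quadratic equations using reduced unimodular quadratic forms}, Math. Comp. \textbf{74} (2005), 1531--1543.

\bibitem{Sim06}
D.~Simon, \emph{Sur la param\'etrisation des solutions des \'equations quadratiques}, J. Th\'eor. Nombres Bordeaux \textbf{18} (2006), 265--283.

\bibitem{Vul}
L.~Ya. Vulakh, \emph{The Markov spectra for Fuchsian groups}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4067--4094.

\end{thebibliography}

\end{document}
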